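# A theoretical study of the largest resistivity allowed by crystal structure in Group 5B – 6B metals

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

To determine how resistive a change of crystal structure can make a metal, we derive transport bounds that hold for every band structure. If the number of electrons per cell is odd, or is twice an odd number and a screw axis makes the bands stick together on a plane, the Fermi surface area is at least $8\pi^2/A$. The area $A$ depends only on the crystal structure; for a Bravais lattice it is the atomic volume divided by the nearest-neighbor distance. In Bloch-Boltzmann theory, the phonon-limited resistivity defined by the orientation-averaged conductivity is then at most $3\pi^3(\hbar/e^2)A^2\lambda\nu k_BT$, where $\lambda$ is the mass enhancement parameter and $\nu$ is the density of states. Both constants are the best possible. For all other integer fillings of the 230 space groups we show that no such bound exists. Every homogeneous distortion of bcc V, Nb and Ta therefore has a resistivity ceiling, while no structure of Cr, Mo or W has one. For tantalum, the exclusion of a simple tetragonal distortion as the source of the β-phase resistivity is extended to all homogeneous distortions with realistic bond lengths and to the hcp structure.

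# I. INTRODUCTION

Thin films of the body centered cubic (bcc) metals of groups 5B and 6B often grow in other structures, and their resistivities can then be ten times the bulk value. The usual way to decide whether a proposed structure explains such a change is to compute its bands and Fermi velocities. Each calculation tests one structure, however, and the homogeneous strains alone form a six-parameter family. In this paper we ask instead what the lattice, the space group and the electron count imply by themselves. We first review the relevant earlier work.

### A. Tetragonal phases and β-tantalum

Nnolim, Tyson and Axe<sup>1</sup> found a body centered tetragonal (bct) energy minimum, with $c/a$ between 1.68 and 1.80, in each of the six metals. They predicted that this distortion raises the conductivity in group 5B and lowers it in group 6B. Their calculated resistivity for bct Ta lay far below the 170 – 210 μΩ cm measured for β-Ta, so they concluded that β-Ta is not a simple tetragonal distortion. Their resistivities rested on the lowest order variational approximation (LOVA) and on estimates of the transport coupling constant $\lambda_{tr}$.

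Later work showed that such bct minima are generally unstable to shears that break tetragonal symmetry,<sup>2,3</sup> which makes general strains relevant. Diffraction has identified β-Ta with the σ structure, which has 30 atoms per cell.<sup>4,5</sup>

### B. Constraints from electron counting

Watanabe *et al.*<sup>6</sup> determined the fillings that forbid a band insulator in each of the 230 space groups. Their criterion guarantees gaplessness, but it sets no lower limit on the Fermi surface area, and it is used to search for semimetals.<sup>7</sup> That odd filling and band sticking favor conventional metals has been noted qualitatively.<sup>8</sup>

### C. Limits on the resistivity

The Ioffe-Regel limit is usually evaluated with a free-electron sphere, and the related sum-rule estimates need a model of the bands.<sup>9</sup> Murthy *et al.*<sup>10</sup> argued that lattice stability limits the electron-phonon coupling. Fermi surface geometry has also been related to Planckian conductivity<sup>11</sup> and, through an isoperimetric ratio, to two-dimensional transport.<sup>12</sup> To our knowledge, no sharp bound valid for all band structures of a given crystal has been derived.

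We obtain such a bound and find exactly the space groups and fillings for which one exists. One geometric ingredient is known: Lai and Sun<sup>13</sup> recently proved that a slab has the least boundary area among regions filling half of any flat torus. We give a different, elementary derivation in three dimensions, in a form that covers all fillings.

Section II contains the background and section III the three constructions on which the proofs rest. The bounds are derived in section IV and applied in section V. Section VI concludes. The work is analytical, and the tabulated numbers come from inserting published data into our formulas.

# II. THEORETICAL BACKGROUND

We consider a nonmagnetic crystal with lattice $\Lambda$, primitive cell volume $V$ and $Z$ valence electrons per cell. The Brillouin zone is a torus of volume $\Omega=8\pi^3/V$. The bands $\varepsilon_1\le\varepsilon_2\le\cdots$ are scalar relativistic, and each holds two electrons. Spin-orbit coupling is discussed in section V C.

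### A. Density of states and plasma frequency

Let $S$ be the total area of the Fermi sheets for one spin, with each band counted separately. As usual in Boltzmann theory, the sheets are piecewise smooth and the density of states per unit volume for both spins,

$$\nu=\frac{1}{4\pi^3\hbar}\int\frac{dS}{|\mathbf v|},\tag{1}$$

is finite. Brackets denote averages with weight $dS/|\mathbf v|$, so that

$$\nu\hbar\langle|\mathbf v|\rangle=\frac{S}{4\pi^3}.\tag{2}$$

The orientation-averaged plasma frequency is given by $\omega_p^2=e^2\nu\langle v^2\rangle/3\varepsilon_0$.

### B. Electrical resistivity

We use the standard linearized Bloch-Boltzmann theory, in which the phonons are in equilibrium and the bands vary little over $k_BT$ and the phonon energies.<sup>14,15</sup> For two states on the Fermi surface define

$$W_{kk'}=W^0_{kk'}+\frac{4\pi k_BT}{\hbar}\int_0^\infty\frac{d\omega}{\omega}\,\alpha^2F(k,k',\omega)\,\frac{x^2}{\sinh^2x},\qquad x=\frac{\hbar\omega}{2k_BT}.\tag{3}$$

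Here $W^0$ describes elastic scattering and $\alpha^2F$ is the electron-phonon spectral function. Both are nonnegative and symmetric in $k,k'$. The mass enhancement parameter is $\lambda=2\int\langle\langle\alpha^2F\rangle\rangle\,d\omega/\omega$, where the double bracket averages over both states.

The variational principle<sup>14,15</sup> states that, for any real function $\psi_k$ on the Fermi surface, the conductivity from the exact solution obeys

$$\sigma_{ii}\ge e^2\nu\left[2\langle v_i\psi\rangle-\tfrac12\langle\langle W_{kk'}(\psi_k-\psi_{k'})^2\rangle\rangle\right].\tag{4}$$

LOVA is the choice $\psi\propto v_i$. Like Ref. 1, we average over orientations, and we write $\bar\rho=3/\mathrm{Tr}\,\sigma$. With $\mathbf n=\mathbf v/|\mathbf v|$, we define a scattering rate and a mean free path by

$$\Gamma=\langle\langle W_{kk'}(1-\mathbf n_k\cdot\mathbf n_{k'})\rangle\rangle,\qquad \ell=\langle|\mathbf v|\rangle/\Gamma.\tag{5}$$

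### C. Band sticking

We call a twofold screw operation a *sticking axis* if its square is the primitive translation $\mathbf t$ along the axis and the axial component of every lattice vector is an integer multiple of $\mathbf t$. Its product with time reversal leaves the plane $\mathbf k\cdot\mathbf t=\pi$ fixed and squares to $-1$ there. Kramers' argument then gives $\varepsilon_{2j-1}=\varepsilon_{2j}$ on the whole plane, as shown by Herring.<sup>16</sup> The space groups with such planes are listed in Ref. 17.

No other twofold operation has this property. Let its square be $j\mathbf t_0$, with $\mathbf t_0$ primitive. On a plane fixed by its product with time reversal, twice the axial part of $\mathbf k$ is a reciprocal lattice vector $\mathbf G$. The product squares to $\exp(-ij\mathbf G\cdot\mathbf t_0/2)$, which is $-1$ only if $j$ and $\mathbf G\cdot\mathbf t_0/2\pi$ are both odd. A lattice translation then reduces $j$ to 1. The axial component of any $\mathbf R\in\Lambda$ is $q\mathbf t_0/2$ with $q$ an integer, and $\mathbf G\cdot\mathbf R\in2\pi\mathbb Z$ forces $q$ to be even. The operation is therefore a sticking axis.

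# III. ANALYTICAL METHOD

### A. Area of a single sheet

Let $d$ be the length of the shortest nonzero vector of $\Lambda$. We show that a region filling a fraction $\phi$ of the zone has boundary area

$$s\ge\frac{8\pi^2d}{V}\,4\phi(1-\phi).\tag{6}$$

The case $\phi=1/2$ is the inequality of Lai and Sun.<sup>13</sup> Our derivation uses the relation between correlations and interface area known from small-angle scattering.<sup>18</sup> It resembles Ledoux's smoothing argument,<sup>19</sup> and the function in Eq. (8) is familiar from an extremal problem of Logan.<sup>20</sup>

Let $\chi(\mathbf k)$ be 1 in the region and 0 outside it, and put

$$P(\mathbf q)=\frac1\Omega\int|\chi(\mathbf k+\mathbf q)-\chi(\mathbf k)|\,d^3k.$$

The integrand vanishes unless the segment from $\mathbf k$ to $\mathbf k+\mathbf q$ meets the boundary. Hence $\Omega P(\mathbf q)$ is at most the swept volume $\int|\mathbf q\cdot\mathbf n|\,dS$. Let $\bar P(r)$ be the average of $P$ over directions at $|\mathbf q|=r/d$. Since $|\cos\theta|$ averages to 1/2,

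$$\bar P(r)\le br,\qquad b=\frac{s}{2\Omega d}.$$

The triangle inequality gives $P(\mathbf q+\mathbf q')\le P(\mathbf q)+P(\mathbf q')$, and therefore $\bar P(r+r')\le\bar P(r)+br'$. It follows that $\Delta(r)=br-\bar P(r)$ is nonnegative and nondecreasing.

Next expand $\chi=\sum_{\mathbf R}c_{\mathbf R}e^{i\mathbf k\cdot\mathbf R}$. The integrand of $P$ equals its own square, so Parseval's identity gives

$$\bar P(r)=2\sum_{\mathbf R\ne0}|c_{\mathbf R}|^2\left(1-\frac{\sin y_{\mathbf R}r}{y_{\mathbf R}r}\right),\qquad\sum_{\mathbf R\ne0}|c_{\mathbf R}|^2=\phi(1-\phi),\tag{7}$$

where $y_{\mathbf R}=|\mathbf R|/d\ge1$.

We integrate over $0\le r\le\pi$ with the weight $w(r)=-r\cos r$. Direct integration gives $\int w\,dr=2$, $\int rw\,dr=2\pi$ and

$$\int_0^\pi w(r)\frac{\sin yr}{yr}\,dr=-\frac{1+\cos\pi y}{y^2-1}\le0\qquad(y\ge1),\tag{8}$$

with the value 0 at $y=1$. Equations (7) and (8) imply $\int w\bar P\,dr\ge4\phi(1-\phi)$. Although $w$ changes sign, $r\Delta(r)$ is nondecreasing, so

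$$\int_0^\pi w\Delta\,dr=\int_0^{\pi/2}\cos r\,\big[(\pi-r)\Delta(\pi-r)-r\Delta(r)\big]\,dr\ge0.$$

Adding the last two inequalities gives $2\pi b\ge4\phi(1-\phi)$, which is Eq. (6).

### B. The double zone

Suppose there are one or more mutually perpendicular sticking axes, with translations $\mathbf t_i$. We extend the double-zone scheme long used for hcp metals. Put

$$\boldsymbol\tau=\tfrac12\sum_i\mathbf t_i,\qquad u(\mathbf k)=\prod_i\cos\frac{\mathbf k\cdot\mathbf t_i}{2}.$$

The axial components of $\boldsymbol\tau$ show that it is not in $\Lambda$. Adding it produces a lattice $\Lambda'$ with cell volume $V/2$. Define

$$E_j(\mathbf k)=\begin{cases}\varepsilon_{2j-1}(\mathbf k),&u(\mathbf k)\ge0,\\ \varepsilon_{2j}(\mathbf k),&u(\mathbf k)<0.\end{cases}\tag{9}$$

These functions are continuous, because the two bands coincide wherever $u=0$. Since $u(\mathbf k+\mathbf G)=e^{i\mathbf G\cdot\boldsymbol\tau}u(\mathbf k)$, they are periodic over the zone of $\Lambda'$.

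That zone covers the original one twice, and $u$ has opposite signs at the two copies of each point. Every state is therefore counted once. The $E_j$ have the same total Fermi surface area $S$, and their occupied fractions add up to $Z/4$.

### C. Band structures with arbitrarily small Fermi surfaces

Let $m=Z/2$ be an integer, and suppose that $m$ is even or that there is no sticking axis. We construct a Hamiltonian with the full space-group and time-reversal symmetry and with $S$ as small as desired. Take any symmetric set of $M>m$ orbitals per cell, such as the $s$, $p$ and $d$ orbitals of each atom. Let $\mathcal H$ be the vector space of symmetric tight-binding Hamiltonians with a fixed, sufficiently long hopping range. The first three steps follow Herring's analysis of accidental degeneracy.<sup>16</sup>

#### 1. Freedom at one wave vector

Every Hermitian matrix invariant under the little group of $\mathbf k$, including its antiunitary elements, equals $H(\mathbf k)$ for some $H\in\mathcal H$. To construct $H$, multiply the matrix by a real trigonometric polynomial equal to 1 at $\mathbf k$ and 0 on the rest of its star. Then sum over the symmetry operations and normalize. A star has at most 48 points, so one hopping range suffices for all $\mathbf k$.

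#### 2. Conditions for a degeneracy

At a general $\mathbf k$ the allowed matrices are all Hermitian matrices or, with an inversion center, all real symmetric matrices in a suitable basis. By the von Neumann-Wigner rule, the condition $\varepsilon_m=\varepsilon_{m+1}$ has codimension at least 2.

Apart from finitely many lines and points, the remaining wave vectors lie on planes where the little group acts in $\mathbf k$ space as a single reflection. Modulo translations, its only possible nontrivial elements are:

- a mirror or glide $g$;
- the product $\Theta_1$ of inversion and time reversal, for which $\Theta_1^2=1$;
- the product $\Theta_2$ of a twofold operation and time reversal.

On a sticking plane $\Theta_2^2=-1$. The unitary operations commute, so a common eigenvector of them and its image under $\Theta_2$ span an invariant subspace. Each energy eigenspace thus splits into invariant subspaces of dimension 2. In this case $m$ is even by assumption.

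On any other plane each eigenspace splits into invariant subspaces of dimension 1. This is immediate if only one of the three operations is present, since $\Theta_2^2=1$ there by section II C. If all three are present, we may take $g=\Theta_1\Theta_2$, which gives $\Theta_1g\Theta_1=g^{-1}$. The antiunitary $\Theta_1$ then preserves each eigenspace of $g$ and provides a real basis for it.

On either kind of plane, shifting the invariant subspaces by different small amounts separates $\varepsilon_m$ from $\varepsilon_{m+1}$. The degeneracy condition therefore has codimension at least 1.

#### 3. The contact set

The pairs $(\mathbf k,H)$ with $\varepsilon_m=\varepsilon_{m+1}$ form a semialgebraic set in the hopping amplitudes and the sines and cosines of the reduced coordinates of $\mathbf k$. By steps 1 and 2, its dimension is at most

$$\dim\mathcal H+\max(3-2,\;2-1,\;1)=\dim\mathcal H+1.$$

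By the dimension formula for fibers of semialgebraic maps,<sup>21</sup> almost every $H$ has a contact set of dimension at most 1. Such a set consists of finitely many points and arcs of finite length. We fix one such $H$. If its contact set is empty, we use the star of one point in its place.

#### 4. Shrinking the Fermi surface

For small $r$, choose a smooth symmetric function equal to 1 within distance $r$ of the contact set and 0 beyond $3r$, with gradient $O(1/r)$. Its support has volume $O(r^2)$. By the coarea formula it has a regular level surface of area $O(r)$, which bounds a neighborhood $U$ of the contact set.

Choose also a symmetric union $U'$ of equal disjoint balls outside $U$, with $(M-m)|U'|=m|U|$. Its surface area is $O(r^{4/3})$.

The gap is open outside $U$, so there is a smooth symmetric function $\mu(\mathbf k)$ lying strictly between $\varepsilon_m$ and $\varepsilon_{m+1}$ there. Let $\delta_U(\mathbf k)$ be the distance from $\mathbf k$ to the complement of $U$, and define $\delta_{U'}$ likewise. With the Fermi energy at zero, consider

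$$H_K(\mathbf k)=H(\mathbf k)-\mu(\mathbf k)+K\big[\delta_U(\mathbf k)-\delta_{U'}(\mathbf k)\big].\tag{10}$$

There is no Fermi surface outside $U$ and $U'$. For large $K$, each of the lowest $m$ bands crosses zero once along every inward normal of $U$, at depth $O(1/K)$. The other $M-m$ bands do the same in $U'$, and there are no further crossings.

The bands of $H-\mu$ have bounded slopes, so each sheet is a graph of slope $O(1/K)$ over the boundary of $U$ or $U'$. As $K\to\infty$, the area $S$ therefore tends to a limit of order $r$, and $\hbar|\mathbf v|/K\to1$ on every sheet. The electron count tends to $Z$, and a slight change in the radius of the balls makes it exact.

Finally, the added scalar function can be approximated by a symmetric trigonometric polynomial, uniformly in the zone and together with its gradient near the sheets. An arbitrarily small shift of the Fermi energy restores the count. The result is a finite-range Hamiltonian with arbitrarily small $S$ and nearly uniform Fermi speed.

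# IV. RESULTS

### A. Fermi surface area

Let $\phi_n$ be the occupied fraction of band $n$, and write $\sum_n\phi_n=Z/2=m+f$, with $m$ an integer and $0\le f<1$. The sum $\sum_n\phi_n(1-\phi_n)$ is the variance of a sum $X$ of independent variables that equal 1 with probability $\phi_n$ and 0 otherwise. Because $X$ is an integer, $(X-m)(X-m-1)\ge0$. Averaging shows that the variance is at least $f(1-f)$. Summing Eq. (6) over the bands therefore gives

$$S\ge\frac{8\pi^2d}{V}\,4f(1-f).\tag{11}$$

The factor $4f(1-f)$ is 1 when $Z$ is odd. The same argument applies to the bands of Eq. (9), with $\Lambda'$ in place of $\Lambda$, and the factor is then 1 when $Z$ is twice an odd number. We thus have two classes of crystals:

- **(a)** $Z$ is odd. We put $A=V/d$.
- **(b)** $Z$ is twice an odd number and there is a sticking axis. We put $A=V/2d'$, where $d'$ is the shortest nonzero length in $\Lambda'$.

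In both classes every band structure satisfies

$$\boxed{S\ge 8\pi^2/A.}\tag{12}$$

Geometrically, $A$ is the cross-sectional area belonging to one of the most closely spaced rows of lattice points.

Section III C covers every other integer $Z$. Hence, *for any of the 230 space groups and any integer filling, the Fermi surface area has a positive lower bound if and only if the crystal belongs to class (a) or (b).*

This condition is more restrictive than enforced gaplessness. Ten electrons per cell in the diamond structure cannot form a band insulator,<sup>6</sup> but that structure has no sticking axis, so its Fermi surface can be arbitrarily small.

### B. Plasma frequencies and Fermi velocities

Equations (2) and (12), together with $\langle v^2\rangle\ge\langle|\mathbf v|\rangle^2$, give for classes (a) and (b)

$$\hbar\langle v^2\rangle^{1/2}\ge\frac{2}{\pi\nu A},\qquad(\hbar\omega_p)^2\ge\frac{4e^2}{3\pi^2\varepsilon_0\,\nu A^2}.\tag{13}$$

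At fixed $A$, the plasma frequency can be small only if the density of states is large.

### C. Electrical resistivity

In Eq. (4) we take the constant mean free path trial function $\psi=Ln_i$ and sum over the three directions:

$$\mathrm{Tr}\,\sigma\ge e^2\nu\left(2L\langle|\mathbf v|\rangle-L^2\Gamma\right).$$

Choosing $L=\ell$ and using Eq. (2), we obtain

$$\frac1{\bar\rho}\ge\frac{e^2S\ell}{12\pi^3\hbar}=\frac{e^2S^2}{48\pi^6\hbar^2\nu\Gamma}.\tag{14}$$

With Eq. (12), the first form gives, for any mixture of phonon and elastic scattering,

$$\boxed{\bar\rho\,\ell\le\frac34\,\frac{h}{e^2}\,A.}\tag{15}$$

This trial function has an advantage over that of LOVA: the weight $1-\mathbf n_k\cdot\mathbf n_{k'}$ never exceeds 2, however much the speed varies over the Fermi surface. Since also $x^2/\sinh^2x\le1$, Eqs. (3) and (5) give $\Gamma\le4\pi\lambda k_BT/\hbar$ for a pure crystal. The second form of Eq. (14) then yields

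$$\boxed{\bar\rho(T)\le3\pi^3\,\frac{\hbar}{e^2}\,A^2\,\lambda\,\nu\,k_BT.}\tag{16}$$

Equation (16) holds for the exact solution of the Boltzmann equation, both above and below the Debye temperature $\Theta_D$. It contains the true $\lambda$, so the approximation $\lambda_{tr}\approx\lambda$ is not needed.

In terms of the specific heat coefficient per unit volume, $\gamma=\pi^2k_B^2\nu(1+\lambda)/3$, it reads

$$\bar\rho(T)\le\frac92\,\frac{h}{e^2}\,A^2\,\frac{\lambda}{1+\lambda}\,\frac{\gamma T}{k_B}.\tag{17}$$

Because $\lambda/(1+\lambda)<1$, the crystal structure and the electronic specific heat alone limit the phonon resistivity.

Outside classes (a) and (b) there is no ceiling. Take the bands of section III C and rescale their energies to give any prescribed $\nu$. For isotropic scattering at $T\gg\Theta_D$, the Boltzmann equation gives $1/\bar\rho=e^2\nu\langle v^2\rangle/3\Gamma$. The speed is nearly uniform, so Eq. (14) is nearly an equality. Thus $\bar\rho$ diverges as $S\to0$ at fixed $\nu$, $\lambda$ and $T$.

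### D. Cases of equality

Let $\mathbf R_0$ be a shortest lattice vector, and take one half-filled band proportional to $\cos\mathbf k\cdot\mathbf R_0$, with all other bands full or empty. The Fermi surface consists of two planes of total area $\Omega d/\pi=8\pi^2/A$, and the speed is uniform. Equations (12) and (13) are then equalities.

Now let $W$ be constant between the two planes and zero within each. For elastic scattering, and for phonons in the limit $T\gg\Theta_D$, our trial function solves the Boltzmann equation. Equation (15) becomes an equality, and so do Eqs. (16) and (17) in the phonon case. None of the constants can be improved.

This example has inversion symmetry, which is the full point symmetry of a generally strained Bravais lattice. Equality is also reached with the full space group of the following structures, by half-filled uncoupled chains along $c$.

- **ω phase.** This is in class (a), with $d=c$ and $A=\sqrt3a^2/2$. One chain per cell gives equality.
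- **hcp.** This is in class (b), with $\boldsymbol\tau=\mathbf c/2$. For $c<2a$ we have $d'=c/2$ and $A=\sqrt3a^2/2$. One chain of spacing $c/2$ on the screw axis gives equality.
- **σ phase.** Both $P4_2/mnm$ and its subgroup $P\bar42_1m$ have sticking axes along $\mathbf a$ and $\mathbf b$, and $Z=150$ for a group 5B metal. With $\boldsymbol\tau=(\mathbf a+\mathbf b)/2$ and $c<a/\sqrt2$, we have $d'=c$ and $A=a^2/2$. Two chains per cell, through the twofold sites, give equality.

# V. DISCUSSION

### A. The difference between groups 5B and 6B

Let the primitive cell contain $p$ atoms. A sticking axis shifts every atom axially by $\mathbf t/2$, which no lattice translation can undo. It therefore pairs the atoms of the cell, and $p$ is even.

For group 6B, $Z=6p$ is always even, and it is a multiple of 4 whenever there is a sticking axis. *No crystal structure of Cr, Mo or W has a resistivity ceiling imposed by symmetry and filling.*

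For group 5B, $Z=5p$. *A structure of V, Nb or Ta has a ceiling exactly when $p$ is odd, or when $p$ is twice an odd number and there is a sticking axis.* This includes every homogeneous distortion of bcc and the hcp, ω and σ structures. It excludes the A-15 structure, which has $p=8$.

Equation (11) interpolates between the groups. For a virtual-crystal alloy on a Bravais lattice with $Z=5+z$, it gives $S\ge(1-z^2)\,8\pi^2d/V$.

Table I compares Eq. (13) with the data of Ref. 1. All six group 5B entries satisfy it, within factors of 1.5 to 3.7. The only entry below the limit is bct W, for which Ref. 1 reported a 96% fall in $N(\varepsilon_F)\langle v^2\rangle$. Our result shows that no homogeneous strain can take a group 5B metal below this limit.

The bound is closer for simple metals. The free-electron sphere of a monovalent bcc metal has only 1.40 times the area in Eq. (12).

### B. The resistivity of β-tantalum

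De Rooij *et al.*<sup>22</sup> report $T_c=0.87$ K, a normal-state resistivity $\rho_N=206$ μΩ cm and a diffusion constant $D=0.74$ cm²/s for a β-Ta film. The Einstein relation gives

$$\nu(1+\lambda)=\frac1{e^2\rho_ND}=0.041\ \text{eV}^{-1}\text{Å}^{-3}.$$

McMillan's formula,<sup>23</sup> with the $\Theta_D=221$ K quoted in Ref. 22 and $\mu^*=0.13$, gives $\lambda\approx0.46$. We allow any $\lambda\le1$. A pure crystal of class (a) or (b) that reproduces this density of states must then satisfy

$$\bar\rho(300\ \text{K})\le2.03\,(A/\text{Å}^2)^2\ \ \mu\Omega\,\text{cm}.\tag{18}$$

Table II lists the resulting ceilings. Those of the bcc, bct, fcc and hcp structures lie between 76 and 113 μΩ cm, well below the measured range.

More generally, consider any Bravais lattice with an atomic volume of at most 18.4 Å³, which includes the volumes of both α- and β-Ta. If its nearest-neighbor distance is at least 2.1 Å, then $A<8.77$ Å² and $\bar\rho<157$ μΩ cm. The bcc bond length is 2.86 Å. A homogeneous distortion would thus have to shorten a bond by more than a quarter before the phonon-limited $\bar\rho$ could reach 170 μΩ cm. This extends the conclusion of Ref. 1 from one tetragonal state to the whole family of realistic strains, with no band calculation.

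The film of Ref. 22 has a residual resistance ratio of 1.03, so static disorder is important in it. Equation (15) covers that case without using $\nu$ or $\lambda$. Any of the Bravais lattices just described would need $\ell<1$ nm to reach 170 μΩ cm, which is only a few interatomic distances.

The σ structure escapes these limits. Its minimum Fermi surface area is about 8 times smaller than that of bcc, and its ceiling is about 68 times higher. This agrees with the observation that large cells favor small plasma frequencies.<sup>9</sup> Our bounds allow the σ structure but do not establish it; that identification rests on diffraction.<sup>4,5</sup>

### C. Range of validity

With an inversion center, spin-orbit coupling leaves every band doubly degenerate, and the derivation for class (a) is unchanged. The results for all Bravais lattices and for the ω phase therefore hold at any spin-orbit strength. Class (b) relies on the scalar relativistic approximation.

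The resistivity bounds concern the mean conductivity. The chain examples show that the resistivity along a prescribed direction cannot be bounded in this way. A pure textured bct film could reach 170 μΩ cm only if its smallest principal conductivity were about half the mean or less.

If exact cubic or body centered tetragonal symmetry is imposed, the minimum area may exceed Eq. (12), and we have not determined it. The transport bounds apply only where Bloch-Boltzmann theory does.

# VI. CONCLUSION

We have determined, for all space groups and integer fillings, when band theory without spin-orbit coupling imposes a minimum Fermi surface area. It does so exactly when the electron count per cell is odd, or is twice an odd number in the presence of a sticking axis. In those cases the plasma frequency has a lower bound and the Bloch-Boltzmann resistivity has an upper bound, with explicit and optimal constants.

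Every homogeneous distortion of a bcc group 5B metal obeys these bounds, while no structure of a group 6B metal is constrained in this way. Given the measured density of states of β-Ta and $\lambda\le1$, neither a realistic homogeneous distortion of bcc Ta nor the hcp structure has a phonon-limited $\bar\rho$ as large as the resistivity of the β phase.

**REFERENCES**

1. N. O. Nnolim, T. A. Tyson and L. Axe, arXiv:cond-mat/0207590 (2002).
2. M. J. Mehl, A. Aguayo, L. L. Boyer and R. de Coss, Phys. Rev. B **70**, 014105 (2004).
3. S. Schönecker *et al.*, arXiv:1503.05677 (2015).
4. A. Arakcheeva, G. Chapuis and V. Grinevitch, Acta Crystallogr. B **58**, 1 (2002).
5. V. F. Shamrai *et al.*, Kristallografiya **49**, 1025 (2004).
6. H. Watanabe, H. C. Po, M. P. Zaletel and A. Vishwanath, Phys. Rev. Lett. **117**, 096404 (2016).
7. R. Chen, H. C. Po, J. B. Neaton and A. Vishwanath, arXiv:1611.06860 (2016).
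8. H. Watanabe, H. C. Po and A. Vishwanath, arXiv:1707.01903 (2017).
9. O. Gunnarsson, M. Calandra and J. E. Han, Rev. Mod. Phys. **75**, 1085 (2003); M. Calandra and O. Gunnarsson, Phys. Rev. B **66**, 205105 (2002).
10. C. Murthy, A. Pandey, I. Esterlis and S. A. Kivelson, arXiv:2112.06966 (2021).
11. F. D. M. Haldane, arXiv:1811.12120 (2018).
12. G. R. Zemba, arXiv:2610.04724 (2026).
13. M. Lai and G. Sun, arXiv:2612.49617, Theorem 1.3.
14. J. M. Ziman, *Electrons and Phonons* (Oxford University Press, 1960).
15. P. B. Allen, Phys. Rev. B **17**, 3725 (1978).
16. C. Herring, Phys. Rev. **52**, 361 (1937); **52**, 365 (1937).
17. L. Wu, F. Tang and X. Wan, arXiv:2102.09515 (2021).
18. P. Debye, H. R. Anderson and H. Brumberger, J. Appl. Phys. **28**, 679 (1957).
19. M. Ledoux, Proc. Am. Math. Soc. **121**, 951 (1994).
20. B. F. Logan, SIAM J. Math. Anal. **14**, 253 (1983).
21. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).
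22. S. A. H. de Rooij *et al.*, arXiv:2410.18802, Table I.
23. W. L. McMillan, Phys. Rev. **167**, 331 (1968).

**TABLE I.** The ratio $\pi N\hbar\langle v^2\rangle^{1/2}/2d$, with $N=\nu V$, evaluated from the lattice constants and the $N$ and $N\langle v^2\rangle$ columns of Tables I and II of Ref. 1. Equation (13) requires a value of at least 1 in group 5B and imposes no condition in group 6B.

| Phase | V | Nb | Ta | Cr | Mo | W |
|---|---|---|---|---|---|---|
| bcc | 2.7 | 1.7 | 2.8 | 1.5 | 1.9 | 1.4 |
| bct | 2.5 | 1.5 | 3.7 | 1.6 | 1.7 | 0.4 |

**TABLE II.** Rounded bounds for structures of tantalum. The σ row uses $a=10.184$ Å and $c=5.306$ Å.<sup>5</sup> The other rows use the bcc atomic volume, 17.98 Å³, with ideal axial ratios for hcp and ω. The resistivity ceiling is Eq. (16) at 300 K with the inputs of section V B. The last column is the largest mean free path compatible with $\bar\rho=170$ μΩ cm, from Eq. (15).

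| Structure | $p$ | Class | $A$ (Å²) | Minimum $S$ (Å⁻²) | Ceiling on $\bar\rho$ (μΩ cm) | Ceiling on $\ell$ (Å) |
|---|---|---|---|---|---|---|
| bcc | 1 | (a) | 6.29 | 12.6 | 80 | 7.2 |
| fcc | 1 | (a) | 6.12 | 12.9 | 76 | 7.0 |
| bct, $c/a=1.70$ | 1 | (a) | 6.50 | 12.1 | 85 | 7.4 |
| hcp | 2 | (b) | 7.49 | 10.5 | 113 | 8.5 |
| ω | 3 | (a) | 18.9 | 4.2 | 720 | 21 |
| σ | 30 | (b) | 51.9 | 1.5 | 5400 | 59 |
| A-15 | 8 | neither | – | 0 | none | none |
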